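\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\div{\operatorname{div}}
\def\tr{\operatorname{tr}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\p{\partial}
\def\ep{\varepsilon}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cS{\mathcal{S}}
\def\cQ{\mathcal{Q}}
\def\bA{\mathbb{A}}
\def\bK{\mathbb{K}}
\def\bS{\mathbb{S}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title{Failure of Onsager's linear law for ionic transport\\ in large charged porous media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The homogenization theory of Allaire, Mikeli\'c and Piatnitski derives Onsager's linear law from a linearized form of the ionic transport equations. We ask whether this law describes the nonlinear Stokes--Nernst--Planck--Poisson system when the applied force is weak at the pore scale and the sample is large. For two ionic species, the steady state that obeys the law is stable in periodic samples of every size. For three species the opposite is generic. In every periodic geometry, for generic surface charge and concentrations, there is an open cone of forces for which this state is unstable in all sufficiently large samples, however weak the force. The pore scale equations also have exact travelling waves, with the same ion content, whose mean fluxes differ from Onsager's prediction by a relative amount that does not vanish with the force. With a uniform surface charge the same happens in every geometry for a suitable electrolyte. The cause is a loss of hyperbolicity of the macroscopic conservation laws.
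\end{abstract}

\section{Introduction}

Electroremediation of soils, transport through clays and separation by charged membranes all involve an electrolyte driven through charged pores by an electric field and a pressure gradient. These processes are usually described by Onsager's law: the flow rate and the ionic fluxes are obtained by applying a symmetric positive definite tensor to the driving forces.

The derivation of this law begins with the linearization of O'Brien \& White \cite{OBW}. The linearized system was upscaled formally by Looker \& Carnie \cite{LC}, rigorously in periodic media by Allaire et al \cite{AMP}, and in random media by Mikeli\'c \& Piatnitski \cite{MP}. The linearization is motivated by the weakness of the applied force at the scale of a pore. A sample, however, contains very many pores, and the voltage across it often exceeds the thermal voltage by orders of magnitude. One would therefore like to know whether Onsager's law is the response of the {\it nonlinear} system to a weak force, {\it uniformly in the size of the sample}.

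The existing nonlinear results do not answer this question. Ray et al \cite{RMK} and Bhattacharya \cite{Bh} homogenize the nonlinear equations under scalings in which the double layers are not resolved at the pore scale. Constantin et al \cite{CIL} and Lee \cite{Lee} study the stability of steady states with weak currents in a fixed domain. The known nonlinear effects of large voltages, such as the electroconvection of Rubinstein \& Zaltzman \cite{RZ} and the deionization shocks of Mani \& Bazant \cite{MB}, are set off by a selective boundary. The closest precedent is the discovery of {\it oscillating electrolytes} by Hru\v{s}ka et al \cite{HJG}, analysed by Gupta \& Bahga \cite{GB}. There, acid--base reactions in a free solution make the characteristic velocities complex. Complex characteristic velocities also occur in phenomenological models of three-phase flow (Bell et al \cite{BTS}) and of sedimenting crystals (Lahiri \& Ramaswamy \cite{LR}).

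The goal of this paper is to show that, {\it for three ionic species, the answer is generically negative}. No reaction and no selective boundary is needed, and the results concern the pore scale equations themselves. These are the equations of the ideal model of \cite{AMP,MP}, with the time derivative retained and lengths measured in pore units:
\begin{gather}
-\Delta u+\nabla p=\lambda f+\sum_{j=1}^N z_jn_j(\lambda E-\nabla\Psi),\qquad \div u=0\quad\text{in }F,\label{S1}\\
-\Delta\Psi=\beta\sum_{j=1}^N z_jn_j\quad\text{in }F,\label{S2}\\
\p_tn_j+\div J_j=0,\quad J_j=n_ju-D_j\big(\nabla n_j+z_jn_j(\nabla\Psi-\lambda E)\big)\quad\text{in }F,\label{S3}\\
u=0,\qquad J_j\cdot\nu=0,\qquad(\nabla\Psi-\lambda E)\cdot\nu=\sigma\quad\text{on }\p F.\label{S4}
\end{gather}
The symbols are listed in Table \ref{tab}. The valences are nonzero and take both signs.

\begin{table}[ht]
\centering\footnotesize
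\begin{tabular}{|l|l|}\hline
$F$, $\nu$ & pore space and its outer normal\\\hline
$u$, $p$, $\Psi-\lambda E\cdot x$ & velocity, pressure, electric potential\\\hline
$n_j$, $z_j$, $D_j>0$ & concentration, valence, diffusivity (inverse P\'eclet number)\\\hline
$\sigma$ & surface charge density\\\hline
$\beta>0$ & squared ratio of the pore size to the Debye length\\\hline
$f,E\in\RR^d$, $\lambda>0$ & constant body force and electric field, and their amplitude\\\hline
\end{tabular}
\caption{\it The data and the unknowns}\label{tab}
\end{table}

The mechanism is as follows. A slow plane perturbation $\delta$ of the mean concentrations, depending on $x_k=k\cdot x$, obeys to leading order
$$\p_t\delta+\lambda\cA\,\p_{x_k}\delta=\cD\,\p_{x_k}^2\delta,$$
with matrices of size $N-1$. Onsager's symmetry and positivity make $\cD$ dissipative. They say nothing about $\cA$, which contains the {\it derivative} of Onsager's tensor with respect to the concentrations. If $\cA$ has a non-real eigenvalue, waves of length of order $1/\lambda$ grow, no matter how small $\lambda$ is.

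Section \ref{sec2} introduces the Onsager state and states the results (Theorems \ref{T1}, \ref{T2} and \ref{T3}). In Section \ref{sec3} we linearize around this state and separate the scales, using Bloch waves as in Conca \& Vanninathan \cite{CV}. Section \ref{sec4} proves the loss of hyperbolicity. In Section \ref{sec5} we construct the waves by a Hopf bifurcation argument (compare Crandall \& Rabinowitz \cite{CR}) that is uniform in the size of the sample, and we compute their fluxes.

\section{Description of the problem and of the results}\label{sec2}

\subsection{The porous medium and the Poisson--Boltzmann equation}

Let $d\in\{2,3\}$ and let $F\neq\RR^d$ be a smooth, connected, $\ZZ^d$-periodic open set. We write $Y=F/\ZZ^d$, $\Gamma=\p Y$ and $\la v\ra=\int_Yv$, and we assume $\sigma\in C^{1,1/2}(\Gamma)$. The {\it sample} of size $L\in\mathbb N$ is $F_L=F/L\ZZ^d$. Put
$$Z=\{\delta\in\RR^N: z\cdot\delta=0\},\qquad \mathcal C=Z\cap(0,\infty)^N,$$
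and let $\mathsf p$ be the orthogonal projection on $Z$.

For bulk concentrations $n^c\in\mathcal C$, the equilibrium is $n_j^0=n_j^ce^{-z_j\Psi^0}$, where
$$-\Delta\Psi^0=\beta\sum_jz_jn_j^ce^{-z_j\Psi^0}\ \text{ in }Y,\qquad\p_\nu\Psi^0=\sigma\ \text{ on }\Gamma .$$
A fixed function with normal derivative $\sigma$, shifted by large constants, gives a sub- and a supersolution. Hence there is a solution in $C^{2,1/2}$. It is unique by monotonicity, and analytic in $(\sigma,n^c)$ by the implicit function theorem. We call $\theta=\la n^0\ra$ the {\it ion content}. It satisfies $\beta z\cdot\theta=-\int_\Gamma\sigma$.

A variation $\mathbf m\in\RR^N$ of $\log n^c$ changes $\log n^0_j$ by $h_j=\mathbf m_j-z_j\psi$, where $-\Delta\psi=\beta\sum z_jn^0_jh_j$ and $\p_\nu\psi=0$. It changes $\theta$ by $H\mathbf m=(\la n_j^0h_j\ra)_j\in Z$, and
$$\mathbf m'\cdot H\mathbf m=\Big\la\sum_jn_j^0h_jh_j'+\beta^{-1}\nabla\psi\cdot\nabla\psi'\Big\ra .$$
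Thus $Hz=0$ and $H$ is symmetric positive definite on $Z$. In particular $\theta$ is a local analytic coordinate on $\mathcal C$. We denote by $H^{-1}$ the inverse of $H$ on $Z$.

\subsection{Onsager's tensor and the Onsager state}

With $\mu_j=\log n_j+z_j\Psi$, $g_j=\lambda z_jE-\nabla\mu_j$ and $P=p-\sum n_j$, the momentum equation and the fluxes become
\begin{equation}\label{ons}
-\Delta u+\nabla P=\lambda f+\sum_jn_jg_j,\qquad J_j=n_j(u+D_jg_j).
\end{equation}
For $X=(X_0,\dots,X_N)\in(\RR^d)^{N+1}$, the {\it cell problem} of \cite{AMP} consists in finding periodic $u,P,\mu_j$ with
\begin{equation}\label{cell}
\begin{gathered}
-\Delta u+\nabla P=X_0+\sum_jn^0_jg_j,\quad g_j=X_j-\nabla\mu_j,\quad J_j=n_j^0(u+D_jg_j),\\
\div u=\div J_j=0\ \text{ in }Y,\qquad u=0,\quad J_j\cdot\nu=0\ \text{ on }\Gamma.
\end{gathered}
\end{equation}
The coupling terms are antisymmetric, so the Lax--Milgram lemma applies. {\it Onsager's tensor} is defined by $\cB X=(\la u\ra,\la J_1\ra,\dots,\la J_N\ra)$. Since
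$$X'\cdot\cB X=\Big\la\nabla u:\nabla u'+\sum_jD_jn_j^0\,g_j\cdot g_j'\Big\ra$$
and $F$ is connected, $\cB$ is symmetric positive definite. It is analytic in $(\sigma,n^c)$. We write $\cB'[\delta]$ and $\cB''[\delta,\delta]$ for its derivatives with respect to $\theta$ in the direction $\delta\in Z$. From now on the {\it force} $(f,E)$ is identified with $X=(f,z_1E,\dots,z_NE)$.

\begin{lemma}\label{Lons}
For small $\lambda$, system \eqref{S1}--\eqref{S4} has a steady $\ZZ^d$-periodic solution with $\la n^\lambda\ra=\theta$, unique near the equilibrium. It is analytic in $(\theta,\lambda X)$ with values in $C^{2,1/2}$, and
\begin{equation}\label{law}
(\la u^\lambda\ra,\la J^\lambda_1\ra,\dots,\la J^\lambda_N\ra)=\lambda\cB X+O(\lambda^2).
\end{equation}
\end{lemma}

\begin{proof}
Take $(u,P,\mu,\Psi)$ as unknowns, with $\la P\ra=\la\Psi\ra=0$. Impose the $N+1$ divergence equations up to additive constants, which then vanish by the boundary conditions. Add the condition $\mathsf p\la n\ra=\mathsf p\theta$. The value of $z\cdot\la n\ra$ is fixed by \eqref{S2} and \eqref{S4}.

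The derivative of this system at equilibrium is triangular. The operator of \eqref{cell} determines $u$, $P$ and $\nabla\mu$. The linearized Poisson--Boltzmann equation and the invertibility of $H$ then determine $\Psi$ and the means of the $\mu_j$. By elliptic regularity the derivative is an isomorphism, both in the $C^{2,1/2}$ setting and in the $H^2$ setting. The implicit function theorem gives the solution, and the term of order $\lambda$ solves \eqref{cell}.
\end{proof}

We call this solution the {\it Onsager state}. It solves the equations in every sample, and \eqref{law} is Onsager's law.

\subsection{The results}

The no-flux condition in \eqref{S4} is the linear condition $\p_\nu n_j+z_j\sigma n_j=0$. After $\Psi$ and $u$ are eliminated, \eqref{S3} is a semilinear parabolic equation in $F_L$, with a nonlinearity that is smooth from $H^1$ to $L^2$. We linearize it at the Onsager state, on perturbations of zero mean. The state is called {\it stable} in $F_L$ if all eigenvalues have negative real part, and {\it unstable} if one has positive real part. By the principle of linearized stability \cite[Theorems 5.1.1 and 5.1.3]{He}, these properties imply, respectively, nonlinear exponential stability and nonlinear instability in $H^1$.

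\begin{theorem}\label{T1}
Fix the medium, the electrolyte and $X$. There are $\lambda_0,c_0>0$ such that, for $\lambda\le\lambda_0$, the Onsager state is stable in $F_L$

(i) for any $N$, if $\lambda L\le c_0$;

(ii) for every $L$, if $N=2$.
\end{theorem}

\begin{definition}\label{Def}
We say that {\rm Onsager's law fails} if there is a nonempty open cone of forces $X$, each of which has the following two properties for some $\lambda_0,\gamma,C>0$.

(a) The Onsager state is unstable in $F_L$ whenever $\lambda\le\lambda_0$ and $\lambda L\ge C$.

(b) For every large $L$ there are $\lambda=\lambda_L$, with $C^{-1}\le\lambda_LL\le C$, and a time-periodic strong solution of \eqref{S1}--\eqref{S4} in $F_L$, with $C^{-1}\le n_j\le C$ and with ion content $\theta$ per cell. Its flux $\mathcal J_L=(u,J_1,\dots,J_N)$ per cell, averaged over the sample and over time, satisfies
$$\big|\lambda_L^{-1}\mathcal J_L-\cB X\big|\ge\gamma .$$
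\end{definition}

Three tensors enter the next statement. For $k\in\RR^d$ let $w_k$ be the divergence free field, tangent to $\Gamma$, such that $w_k-k$ is the gradient of a periodic function. Let $u_f$ be the periodic no-slip Stokes flow with force $f$. The tortuosity, permeability and electro-osmotic tensors are given by
$$\bA k=\la w_k\ra,\qquad\bK f=\la u_f\ra,\qquad f\cdot\bS(\sigma)k=-\int_\Gamma\sigma\,\p_\nu u_f\cdot w_k .$$
The first two are symmetric positive definite. For $N=3$ we use the following hypothesis.
\begin{itemize}
\item[\bf H.] The mobilities $z_jD_j$ are distinct, the three points $(z_j,z_jD_j)$ are not collinear, and the three points $(D_j,z_jD_j)$ are not collinear.
\end{itemize}
For any valences, {\bf H} holds on an open dense set of diffusivities. For $z=(1,1,-1)$, as in a mixture of NaCl and KCl, it just says $D_1\ne D_2$.

\begin{theorem}\label{T2}
Let $F$ be arbitrary, let $N=3$ and assume {\bf H}. Let $\sigma=\alpha\sigma_1$, where
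\begin{equation}\label{gen}
\int_\Gamma\sigma_1\neq0\qquad\text{and}\qquad\bS(\sigma_1)\notin\RR\,\bK .
\end{equation}
Then Onsager's law fails for all $(\alpha,n^c)\in\RR\times\mathcal C$ outside the zero set of a nontrivial analytic function.

Condition \eqref{gen} holds on an open dense subset of $C^{1,1/2}(\Gamma)$. It holds for $\sigma_1=1$ if and only if $\bA$ and $\bK$ are not proportional.
\end{theorem}

No smallness of the charge is assumed here. The next theorem covers uniformly charged isotropic media as well.

\begin{theorem}\label{T3}
Let $F$ be arbitrary, $z=(2,1,-1)$, $D_2=3/2$ and $D_3=1/2$. There are $D_1>0$ and $n^c\in\mathcal C$ such that Onsager's law fails for every sufficiently small constant $\sigma\ne0$.
\end{theorem}

\begin{remark}
These theorems do not contradict \cite{AMP,MP}, which concern the linearized equations. They show that the linearization cannot be justified uniformly in the size of the sample, and that the threshold $\lambda L\sim1$ of Theorem \ref{T1}(i) has the right order. The cell may contain any finite packing of disjoint smooth grains, and a uniformly random shift of such a medium belongs to the class of random media of \cite{MP}. We do not treat aperiodic media, and we do not determine whether the waves in (b) are stable.
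\end{remark}

\section{Linearization and scale separation}\label{sec3}

In this section $n,\Psi,\mu,u,P$ denote {\it perturbations} of the Onsager state. Put $v_j^\lambda=u^\lambda+D_jg_j^\lambda$. The fields $g_j^\lambda$ and $v_j^\lambda$ are tangent to $\Gamma$ and are $O(\lambda)$ in $C^1$. For $s\in\mathbb C$ we consider
\begin{equation}\label{L}
\left\{\begin{aligned}
&n_j=n_j^\lambda h_j+R_j,\qquad\mu_j=h_j+z_j\Psi,\qquad-\Delta\Psi=\beta z\cdot n,\\
&-\Delta u+\nabla P+\textstyle\sum_jn_j^\lambda\nabla\mu_j=\sum_jn_jg_j^\lambda+G_0,\qquad\div u=0,\\
&sn_j+\div J_j=0,\qquad J_j=n_j^\lambda(u-D_j\nabla\mu_j)+n_jv_j^\lambda+G_j,\\
&u=0,\qquad\p_\nu\mu_j=\p_\nu\Psi=0\quad\text{on }\p F .
\end{aligned}\right.
\end{equation}
The sources satisfy $G_j\cdot\nu=0$ for $j\geq1$, and we set $\|G\|_*=\|G_0\|+\sum_{j\ge1}\|G_j\|_{H^1}$. By \eqref{ons}, the case $R=G=0$ is the eigenvalue problem.

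All fields are taken to be Bloch waves with a common vector $\xi$, that is, $e^{i\xi\cdot x}$ times a periodic {\it amplitude}. Every eigenvalue in $F_L$ has such an eigenfunction, with $\xi\in\frac{2\pi}L\ZZ^d\cap[-\pi,\pi]^d$. Norms are taken over one period, and $\|\cdot\|$ is the $L^2$ norm. Local elliptic estimates and Sobolev embeddings hold with constants independent of $\xi$.

\subsection{A priori estimates}

Put $\cE^2=\la\sum n_j^\lambda|h_j|^2+\beta^{-1}|\nabla\Psi|^2\ra$ and $W=\|\nabla\mu\|+\|\nabla u\|$.

\begin{lemma}\label{Lloc}
Let $\lambda$ be small and $\operatorname{Re}s\ge0$. Solutions of \eqref{L} satisfy
\begin{equation}\label{en}
|s|\cE^2+W^2\le C\big(\lambda^2\cE^2+(|s|+\lambda^2)\|R\|^2+\|G\|^2\big).
\end{equation}
If $s$ is an eigenvalue in some sample, with Bloch vector $\xi\in[-\pi,\pi]^d$, then
$$0<|\xi|\le C\lambda\qquad\text{and}\qquad|s|\le C\lambda|\xi| .$$
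\end{lemma}

\begin{proof}
Test the ionic equations with $\bar\mu_j$ and the Stokes equation with $\bar u$. Poisson's equation gives $\la n\cdot\bar\mu\ra=\cE^2+\la R\cdot\bar h\ra$. Therefore
\begin{multline*}
s\cE^2+\|\nabla u\|^2+\sum_j\la D_jn_j^\lambda|\nabla\mu_j|^2\ra+2i\operatorname{Im}\sum_j\la n_j^\lambda\nabla\mu_j\cdot\bar u\ra\\
=O\big(|s|\,\|R\|\cE+(\lambda\cE+\lambda\|R\|+\|G\|)W\big).
\end{multline*}
We used $\|u\|\le C\|\nabla u\|$. The real part bounds $W^2$, and the modulus then bounds $|s|\cE^2$. Young's inequality gives \eqref{en}.

For an eigenfunction we obtain $W\le C\lambda\cE$, and hence $\|J\|\le C\lambda\cE$. Poincar\'e's inequality on a bounded connected part of $F$ containing neighbouring periods gives $|e^{i\xi_a}-1|\,\|\mu\|\le C\|\nabla\mu\|$ for $a=1,\dots,d$. So if $\mathbf m$ is the mean value of the amplitude of $\mu$, then
$$|\xi|\,|\mathbf m|+\|e^{-i\xi\cdot x}\mu-\mathbf m\|\le C\lambda\cE .$$
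Let $\vartheta=\la e^{-i\xi\cdot x}n\ra$. Poisson's equation gives $|z\cdot\vartheta|\le C|\xi|\cE$. Consequently
$$\cE^2=\la n\cdot\bar\mu\ra=\vartheta\cdot\overline{\mathsf p\mathbf m}+O(\lambda\cE^2).$$
Since $\mathsf p\mu=\mathsf ph$, both $|\vartheta|$ and $|\mathsf p\mathbf m|$ are at most $C\cE$. By the last identity, both are also at least $\cE/C$.

It follows that $|\xi|\le C\lambda$. Moreover $\xi\ne0$, because the perturbation has zero mean in the sample. Finally, the ionic equations give $|s|\,|\vartheta|\le C|\xi|\,\|J\|\le C\lambda|\xi|\cE$.
\end{proof}

\subsection{The macroscopic matrices}

Fix a unit vector $k$. For $y\in\RR^{N+1}$ write $y\otimes k=(y_0k,\dots,y_Nk)$, and define the symmetric positive definite matrix $b$ by $by=k\cdot\cB(y\otimes k)$. We regard $Z$ as the subspace $\{0\}\times Z$ of $\RR^{N+1}$, so that $Z^\perp$ is spanned by $(1,0)$ and $(0,z)$. Let $\Pi$ be the projection on $Z$ along $bZ^\perp$. Define two endomorphisms of $Z$:
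\begin{equation}\label{AD}
\cA\delta=\Pi\big(k\cdot\cB'[\delta]X\big),\qquad\cD\delta=\Pi\,b\,H^{-1}\delta .
\end{equation}
In words, $\cA\delta$ is the variation of the ionic fluxes $k\cdot\la J_j\ra$ caused by $\delta$, when $f$ and $E$ are adjusted along $k$ so as to keep the flow rate $k\cdot\la u\ra$ and the current $\sum z_jk\cdot\la J_j\ra$ fixed. The restriction of $\Pi b$ to $Z$ is a Schur complement of $b$, so it is symmetric positive definite. Hence $\cD$ has positive eigenvalues.

\begin{lemma}\label{Lred}
Let $\xi=rk\neq0$, $\eta=ir$ and $s=-\eta\hat c$, and let $\ep=|\eta|+|\hat c|+\lambda$ be small. To each $\delta$ in the complexification of $Z$ and each pair of sources $(R,G)$ one can associate linearly a {\rm relaxed solution} and a {\rm residual} $\Lambda$ with the following properties.

The relaxed solution satisfies the boundary conditions. The solutions of \eqref{L} are exactly the relaxed solutions with $\Lambda=0$. Moreover
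\begin{gather}
\Lambda=(\lambda\cA-\eta\cD-\hat c+\mathcal R)\delta+O(\ep\|R\|_{H^2}+\|G\|_*),\label{res}\\
\ep\|h\|_{H^2}+\|\nabla\mu\|_{H^1}+\|u\|_{H^2}\le C(\ep|\delta|+\ep\|R\|_{H^2}+\|G\|_*).\label{relest}
\end{gather}
The matrix $\mathcal R=O(\ep^2)$ is analytic in $(\eta,\hat c,\lambda,k)$ and is real for real arguments.
\end{lemma}

\begin{proof}
Denote amplitudes by hats, except that for the three potentials we write
$$\Psi=e^{\eta k\cdot x}\Big(\hat\Psi+\frac\varphi\eta\Big),\quad\mu_j=e^{\eta k\cdot x}\Big(\hat\mu_j+\frac{z_j\varphi}\eta\Big),\quad P=e^{\eta k\cdot x}\Big(\hat P+\frac\varpi\eta\Big),$$
with $\varphi,\varpi\in\mathbb C$ and $\la\hat\Psi\ra=\la\hat P\ra=0$. The resulting periodic system is polynomial in $\eta$ and $\hat c$, with real coefficients.

We regard $\varpi,\varphi$ as data and add the condition $\mathsf p\la\hat n\ra=\delta$. We require only that the amplitudes of $\div u$ and $sn_j+\div J_j$ be constant. At $\ep=0$ the operator is the isomorphism of Lemma \ref{Lons}. So for small $\ep$ this problem has a unique solution in $H^2$, analytic in the parameters. Integrating over $Y$, we see that the $N+1$ constants vanish if and only if
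\begin{equation}\label{mean}
k\cdot(\la\hat u\ra,\la\hat J_1\ra,\dots,\la\hat J_N\ra)-\hat c\,(0,\la\hat n\ra)=0 .
\end{equation}

We expand the left-hand side, first without sources.
\begin{itemize}
\item For $\eta=0$, the solution is the derivative of the Onsager state with respect to $(\theta,\lambda X)$ in the direction $(\delta,-(\varpi,\varphi z)\otimes k)$.
\item For $\ep=\varpi=\varphi=0$ this means that $\hat u=0$ and that $\hat\mu$ is a constant $\mathbf m$, equal to $H^{-1}\delta$ modulo $z$.
\item Differentiating in $\eta$ at that point gives the cell problem \eqref{cell} with force $-(0,\mathbf m)\otimes k$.
\item The parameter $\hat c$ enters the relaxed problem only through the product $\eta\hat c$.
\item Poisson's equation shows that $\la\hat n\ra-\delta$ carries a factor $\eta$.
\end{itemize}
At $\ep=0$ the source $R$ alone produces $\hat u=0$ and $\nabla\hat\mu=0$. So the sources contribute $O(\ep\|R\|_{H^2}+\|G\|_*)$ to $u$, $\nabla\mu$ and \eqref{mean}.

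Put $y=(\varpi,\varphi z)+\eta(0,\mathbf m)$. By \eqref{law} and the facts just listed, the left-hand side of \eqref{mean} is
\begin{equation}\label{exp}
\lambda k\cdot\cB'[\delta]X-by-\hat c\,\delta+O\big(\ep^2|\delta|+\ep|\varpi|+\ep|\varphi|+\ep\|R\|_{H^2}+\|G\|_*\big).
\end{equation}
Its component in $bZ^\perp$ vanishes for exactly one pair $(\varpi,\varphi)$, and this pair is bounded by the right-hand side of \eqref{relest}. This choice defines the relaxed solution. The remaining component, which lies in $Z$, is $\Lambda$. Applying $\Pi$ to \eqref{exp} gives \eqref{res}, and \eqref{relest} follows from the same expansion.
\end{proof}

\begin{remark}\label{Rfields}
The proof also describes the fields. Without sources, $\hat h$ equals the derivative of $\log n^0$ in the direction $\delta$, up to $O(\ep|\delta|)$. The amplitudes of $(-\nabla\mu,u)$ equal, up to $O(\ep^2|\delta|)$, the derivative of the solution $(g,u)$ of \eqref{cell} at $(\theta,\lambda X)$ in the direction $(\delta,-y\otimes k)$.

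If we take $\eta=\hat c=\varpi=\varphi=0$ and $\delta=0$, the constants vanish automatically. We then get the unique periodic solution of \eqref{L} with $s=0$ and $\la n\ra=0$, up to constants in the potentials. It satisfies \eqref{relest} with $\ep=\lambda$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that there is an eigenvalue with $\operatorname{Re}s\ge0$. Lemma \ref{Lloc} gives $2\pi/L\le|\xi|\le C\lambda$, which proves (i).

The same lemma gives $\ep\le C\lambda$, so Lemma \ref{Lred} applies, with $\delta\ne0$. If $N=2$, then $\cA$ and $\cD>0$ are real numbers. The implicit function theorem solves $\Lambda=0$ in the form
$$\hat c=\hat c(\eta,\lambda,k)=\lambda\cA-\eta\cD+O(|\eta|^2+\lambda^2).$$
This function is analytic and real for real $\eta$. Only odd powers of $\eta=ir$ contribute to its imaginary part. Therefore
$$\operatorname{Re}s=r\operatorname{Im}\hat c=-r^2(\cD+O(\lambda))<0,$$
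a contradiction.
\end{proof}

\begin{proposition}\label{Pinst}
For any $N$, if $\cA$ has a non-real eigenvalue for some $k$, then $X$ has property (a) of Definition \ref{Def}.
\end{proposition}

\begin{proof}
Put $r=\lambda\rho$ and $\hat c=\lambda c$. By \eqref{res}, the number $s=-i\lambda^2\rho c$ is an eigenvalue if
$$\det(\cA-i\rho\cD-c+O(\lambda))=0 .$$
The real matrix $\cA$ has an eigenvalue in the upper half-plane. By Rouch\'e's theorem there is $\rho_0>0$ such that the equation has a root with $\operatorname{Im}c>0$ for all $\rho\in[\rho_0,2\rho_0]$, all directions near $k$ and all small $\lambda$. Then $\operatorname{Re}s=\lambda^2\rho\operatorname{Im}c>0$. The corresponding vectors $\xi$ fill a ball of radius comparable to $\lambda$. This ball meets $\frac{2\pi}L\ZZ^d$ as soon as $\lambda L\ge C$.
\end{proof}

\section{Loss of hyperbolicity}\label{sec4}

From now on $N=3$, so that $Z$ is a plane. We fix an orthonormal basis of $Z$ and let $\Omega$ be the rotation by $\pi/2$. Define
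\begin{gather}
c_*=\frac{\tr(\cD^{-1}\cA)}{\tr\cD^{-1}},\qquad T=\cD^{-1}(\cA-c_*),\qquad y(\delta)=b^{-1}\big(k\cdot\cB'[\delta]X-c_*\delta\big),\label{defs}\\
\cQ(\delta)=\tfrac12\cB''[\delta,\delta]X-\cB'[\delta]\big(y(\delta)\otimes k\big).\notag
\end{gather}
The matrix $T$ is traceless, so $T\Omega$ is symmetric. Let $Q\in(\RR^d)^4$ be the contraction of the vector valued quadratic form $\cQ$ with $T\Omega$. Then $c_*$ is linear and $Q$ is quadratic in $X$, with coefficients analytic in $(\sigma,n^c)$.

The following proposition is proved in Section \ref{sec5}.

\begin{proposition}\label{Pwave}
Let $k$ be parallel to a vector of $\ZZ^d$. Suppose that
\begin{equation}\label{W}
\cA\ \text{has no real eigenvalue},\qquad c_*\neq0,\qquad Q\ne0 .
\end{equation}
Then $X$ has property (b) of Definition \ref{Def}.
\end{proposition}

Condition \eqref{W} defines an open cone of forces. By Propositions \ref{Pinst} and \ref{Pwave}, Onsager's law fails as soon as this cone is nonempty. We verify this with three lemmas.

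\begin{lemma}\label{LQ}
If $\sigma=0$ and the mobilities are distinct, then neither $c_*$ nor $Q$ vanishes identically in $X$.
\end{lemma}

\begin{proof}
Here $n^0=\theta/|Y|$ is constant, and the solution of \eqref{cell} is $g_j=w_{X_j}$, $u=u_{X_0+\sum n_j^0X_j}$. Thus
$$\la u\ra=\bK\Big(X_0+\sum_jn_j^0X_j\Big),\qquad\la J_j\ra=n_j^0(\la u\ra+D_j\bA X_j).$$
For $(f,E)=(k,0)$ the matrix $\cA$ is scalar and $c_*=k\cdot\bK k/|Y|\neq0$.

Now take $(f,E)=(0,k)$. The definition of $y=y(\delta)$ reads $y_0+\sum n_j^0y_j=0$ and
\begin{equation}\label{yj}
D_j\theta_j\,y_j=\Big(z_jD_j-\frac{|Y|c_*}{k\cdot\bA k}\Big)\delta_j .
\end{equation}
A direct differentiation gives
$$\cQ_j-n_j^0\cQ_0=-D_j\,\delta_jy_j\,\bA k/|Y| .$$
By \eqref{AD} and \eqref{defs}, $\Pi b\,y=\cD T\delta$, so $y-H^{-1}T\delta\in Z^\perp$. Since $H^{-1}\delta=(\delta_j/\theta_j)_j$ modulo $z$, there is a linear form $\ell$ on $Z$ with
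$$y_j=z_j\ell(\delta)+(T\delta)_j/\theta_j .$$

Suppose that $Q=0$. Then the contraction of each form $\delta_jy_j$ with $T\Omega$ vanishes. The contraction of $\delta_j(T\delta)_j$ is zero, because $T\Omega T^t=(\det T)\Omega$ is antisymmetric. Hence $T\Omega\ell^t=0$.

We claim that $\ell(\delta^0)=0$ and $T\delta^0=0$ for some $\delta^0\neq0$. If $\ell\ne0$, take $\delta^0=\Omega\ell^t$. If $\ell=0$, then \eqref{yj} shows that the three pairwise independent forms $\delta\mapsto\delta_j$ are left eigenvectors of $T$. So $T$ is scalar, hence zero, and any $\delta^0$ will do.

For this vector all $y_j$, $j\ge1$, vanish. But a nonzero element of $Z$ has at least two nonzero components. By \eqref{yj} two mobilities are then equal, a contradiction.
\end{proof}

Next we expand $\cA$ for $\sigma=\alpha\sigma_1$ with $\alpha$ small. Put $I=\sum z_j^2\theta_j$ and $\kappa^2=\beta I/|Y|$. Let $\psi$ solve $-\Delta\psi+\kappa^2\psi=0$, $\p_\nu\psi=\sigma_1$, and set
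$$\chi_f=u_f\cdot w_k-\frac{k\cdot\bK f}{|Y|},\qquad m_f(I)=\la\psi\chi_f\ra .$$
Note that $\la\chi_f\ra=0$ and that $m_f$ is analytic for $I>0$. Let $\Pi_0$ be the projection of $\RR^3$ on $Z$ along $(z_jD_j\theta_j)_j$, and define
$$\cA_1\delta=\Pi_0(z_jD_j\delta_j)_j,\qquad\cA_2\delta=\Pi_0(z_j\delta_j)_j,\qquad\cA_3\delta=\Big(\sum_iz_i^2\delta_i\Big)\Pi_0(z_j\theta_j)_j .$$

\begin{lemma}\label{Lexp}
Fix $f\in\RR^d$ and $\mathsf e\in\RR$, and let $E=\alpha\mathsf e\,k/(k\cdot\bA k)$. With $U=k\cdot\la u\ra$ computed from \eqref{cell},
\begin{equation}\label{Aexp}
|Y|\cA=U\,{\rm Id}+\alpha\big(\mathsf e\cA_1-m_f\cA_2-m_f'\cA_3\big)+O(\alpha^2).
\end{equation}
Under hypothesis {\bf H}, the matrices ${\rm Id},\cA_1,\cA_2,\cA_3$ form a basis of ${\rm End}(Z)$.
\end{lemma}

\begin{proof}
Linearizing the Poisson--Boltzmann equation gives
$$|Y|n_j^0=\theta_j\big(1-\alpha z_j(\psi-\la\psi\ra/|Y|)+O(\alpha^2)\big).$$
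For any force $(f,E)$, the solution of \eqref{cell} satisfies exactly
$$k\cdot\la J_j\ra=\la J_j\cdot w_k\ra,\qquad\la u\cdot w_k\ra=U,\qquad\la g_j\cdot w_k\ra=z_jE\cdot\bA k .$$
At $\alpha=0$ we have $u=u_f$ and $g_j=z_jw_E$. Hence
$$|Y|\,k\cdot\la J_j\ra=\theta_j\big(U+z_jD_jE\cdot\bA k-\alpha z_jm_f(I)+O(|\alpha||E|+\alpha^2|f|)\big),$$
and also $U=k\cdot\bK f+O(|\alpha|(|f|+|E|))$. By analyticity these expansions may be differentiated in $\theta$.

We now use the description of $\cA$ given after \eqref{AD}. Since $E=O(\alpha)$, the adjustments of $f$ and $E$ are $O(\alpha)$. As $U$ is kept fixed, their only effect at order $\alpha$ is to add a multiple of $(z_jD_j\theta_j)_j$. This multiple is determined by the requirement that the result lie in $Z$, which proves \eqref{Aexp}.

The projection $\Pi_0$ is orthogonal for the scalar product $\sum\delta_j\delta_j'/(D_j\theta_j)$. For this product ${\rm Id},\cA_1,\cA_2$ are symmetric. Their quadratic forms are $\sum a_j\delta_j^2/(D_j\theta_j)$ with $a_j=1$, $z_jD_j$ and $z_j$ respectively. The three squares $\delta_j^2$ are linearly independent on $Z$. So these matrices span all symmetric endomorphisms when the points $(z_j,z_jD_j)$ are not collinear.

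Finally, $\cA_3$ is the tensor product of $\Pi_0(z_j\theta_j)_j$ and $\Pi_0(z_j^2D_j\theta_j)_j$. It is symmetric only if these two vectors are dependent. This happens only if the vectors $(1)_j$, $(D_j)_j$, $(z_jD_j)_j$ are dependent, which {\bf H} excludes.
\end{proof}

\begin{lemma}\label{Lthin}
As $I\to\infty$,
\begin{equation}\label{thin}
m_f(I)=-\frac{k\cdot\bK f}{|Y|\kappa^2}\int_\Gamma\sigma_1+\frac{f\cdot\bS(\sigma_1)k}{\kappa^3}+O(\kappa^{-4}).
\end{equation}
Moreover $\bS(1)=\bA$, and $\{\sigma:\bS(\sigma)\in\RR\bK\}$ is a proper closed subspace of $C^{1,1/2}(\Gamma)$.
\end{lemma}

\begin{proof}
By Green's formula $m_f=\int_\Gamma\sigma_1\zeta$, where $-\Delta\zeta+\kappa^2\zeta=\chi_f$ and $\p_\nu\zeta=0$. Let $\phi$ be a smooth extension of $\p_\nu\chi_f$, supported near $\Gamma$, with $\p_\nu\phi=0$. The function
$$\kappa^{-2}\chi_f-\kappa^{-3}\phi\,e^{-\kappa\operatorname{dist}(x,\Gamma)}$$
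satisfies the Neumann condition, and it satisfies the equation up to $O(\kappa^{-2})$. By the maximum principle it differs from $\zeta$ by $O(\kappa^{-4})$. On $\Gamma$ we have $\chi_f=-k\cdot\bK f/|Y|$ and $\p_\nu\chi_f=\p_\nu u_f\cdot w_k$. This gives \eqref{thin}.

Now test the Stokes equation for $u_f$ with $w_k$. The pressure drops out. Also $\la\nabla u_f:\nabla w_k\ra=0$, because $w_k$ is harmonic and $u_f$ vanishes on $\Gamma$. What remains is $-\int_\Gamma\p_\nu u_f\cdot w_k=f\cdot\bA k$, that is, $\bS(1)=\bA$.

Suppose that $\bS(\sigma)\in\RR\bK$ for every $\sigma$. Then at each point of $\Gamma$ the bilinear form $(f,k)\mapsto\p_\nu u_f\cdot w_k$ is a multiple of $\bK$. This form is degenerate, because all the vectors $w_k$ lie in the tangent space. So the multiple is zero everywhere, contradicting $\bS(1)=\bA\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The statements about \eqref{gen} follow from Lemma \ref{Lthin}. Since $\bK^{-1}\bS(\sigma_1)$ is not scalar, there is a rational direction $k$ for which $\bK k$ and $\bS(\sigma_1)k$ are independent. By \eqref{thin} we can choose $f_1,f_2$ such that $m_{f_1}\sim\kappa^{-2}$ and $m_{f_2}\sim\kappa^{-3}$. These two analytic functions are linearly independent. Hence their Wronskian is nonzero at some value of $I$. Choose $n^c$ that gives this value at $\alpha=0$.

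Let $\Delta(\alpha,n^c)$ be the determinant, in the three-dimensional space ${\rm End}(Z)/\RR\,{\rm Id}$, of the matrices $\cA$ for the three forces $(0,k)$, $(f_1,0)$ and $(f_2,0)$. It is analytic on the connected set $\RR\times\mathcal C$. By Lemma \ref{Lexp} it is nonzero for the chosen $n^c$ and small $\alpha\ne0$.

By Lemma \ref{LQ}, one coefficient of the polynomial $c_*$ and one coefficient of the polynomial $Q$ are also nontrivial analytic functions of $(\alpha,n^c)$. Take a point where the product of these three functions does not vanish. There, $\cA$ takes every value modulo the identity as $X$ varies. So it has no real eigenvalue on a nonempty open set of forces. The nonzero polynomials $c_*$ and $Q$ vanish only on a nowhere dense part of this set. Hence \eqref{W} holds for some $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $\sigma_1=1$, $k=f=(1,0,\dots)$ and $m=m_f$. Both coefficients in \eqref{thin} are nonzero, so neither $m$ nor $Im$ is constant. Fix $I$ with $m'\neq0$ and $(Im)'\ne0$.

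The matrix $\mathsf e\cA_1-m\cA_2-m'\cA_3$ is the Jacobian on $Z$ of the fluxes
$$\mathsf F_j=z_j\theta_j\big(D_j\mathsf e-m(I)\big),$$
when $\mathsf e$ varies so as to keep $\sum z_j\mathsf F_j$ fixed. It extends smoothly to $\theta_1=0$. We use the coordinates $\theta_1$ and $\Theta=\frac34\sum\theta_j/D_j$. The flux of $\Theta$ is
$$\mathsf F_\Theta=-\tfrac34\,m\sum_jz_j\theta_j/D_j .$$

At $\theta_1=0$ we have $\Theta=I$ and $\mathsf F_\Theta=Im/2$, and the current is $I(\mathsf e-m)$. Thus $\p_\Theta\mathsf e=((Im)'-\mathsf e)/I$. The diagonal entries of the Jacobian are $2(D_1\mathsf e-m)$ and $(Im)'/2$. We choose $\mathsf e$ so that they are equal. For small $\theta_1$ they then differ by $O(\theta_1)$, and
$$\p_\Theta\mathsf F_1=2\theta_1(D_1\p_\Theta\mathsf e-m')+O(\theta_1^2)=2\theta_1\Big(D_1-\frac54\Big)\frac{(Im)'}I+O(\theta_1^2).$$
For $D_1=5/4$ one finds $\mathsf F_\Theta=\Theta m/2$ and $I=\Theta+\frac{12}5\theta_1$. Therefore
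$$\p_{\theta_1}\mathsf F_\Theta=\tfrac65Im'+O(|D_1-\tfrac54|+\theta_1).$$

Choose $D_1$ close to $5/4$, on the side where $(D_1-\frac54)(Im)'m'<0$. The product of the off-diagonal entries is then negative and of exact order $\theta_1$. So the discriminant is negative for small $\theta_1>0$. We fix such a $\theta_1$, and with it $n^c$.

By \eqref{Aexp}, for small $\alpha\ne0$ the matrix $\cA$ has no real eigenvalue on a nonempty open set of forces. The mobilities are distinct, so by Lemma \ref{LQ} and continuity $c_*$ and $Q$ are nonzero polynomials for small $\alpha$. Hence \eqref{W} holds for some $X$.
\end{proof}

\section{Travelling waves and their fluxes}\label{sec5}

It remains to prove Proposition \ref{Pwave}. Assume \eqref{W}. Then $\det(\cA-c_*)>0$, so $\det T=\rho_*^2$ with $\rho_*>0$. Choose a unit vector $\delta^*$ with $T\delta^*=i\rho_*\delta^*$. With $T_c=\cD^{-1}(\cA-c)$ we have
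\begin{equation}\label{det}
\det(\cA-i\rho\cD-c)=\det\cD\,\big(\det T_c-\rho^2-i\rho\tr T_c\big).
\end{equation}
This vanishes at $(\rho_*,c_*)$. Near that point it is a diffeomorphism from the real variables $(\rho,c)$ into $\mathbb C$, because its $\rho$-derivative there is real and nonzero, while its $c$-derivative has nonzero imaginary part. It does not vanish at $(l\rho_*,c_*)$ for any integer $l\neq\pm1$.

Let $k=q/|q|$ with $q\in\ZZ^d$. For large $L$, and for $(\rho,c)$ in a small closed disc centred at $(\rho_*,c_*)$, put
$$r=2\pi|q|/L,\qquad\lambda=r/\rho,\qquad\omega=r\lambda c .$$
Since $c_*\ne0$, the frequency $|\omega|$ is comparable to $r^2$. All constants below are independent of $L$.

We look for concentrations $n_j^\lambda e^{h_j}$. The perturbation $V=(h,\nabla\mu,u)$ is sought in the form
$$V=\sum_{l\in\ZZ}V_l(x)e^{-il\omega t},\qquad V_{-l}=\bar V_l,$$
where $V_l$ is a Bloch wave with vector $lrk$, with $u_l=0$ and $\p_\nu\mu_l=0$ on $\p F$. Such a function is defined on $F_L$. By \eqref{ons}, the nonlinear equations hold if each $V_l$ solves \eqref{L}, with $s=-il\omega$ and with the $l$-th harmonics of the sources $\mathcal N(V)=(R,G)$ given by
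$$R_j=n_j^\lambda(e^{h_j}-1-h_j),\qquad G_0=-\sum_jn_j\nabla\mu_j,\qquad G_j=n_j(u-D_j\nabla\mu_j).$$
Here $n_j=n_j^\lambda(e^{h_j}-1)$. Note that $G_j\cdot\nu=0$ for $j\ge1$.

With $\mathsf w_l=|l|^{1/2}+r|l|$, define
\begin{align*}
|V_l|_l&=\|h_l\|_{H^2}+\mathsf w_l\|h_l\|+r^{-1}(\|\nabla\mu_l\|_{H^1}+\|u_l\|_{H^2}),\\
\cS_l&=\|R_l\|_{H^2}+\mathsf w_l\|R_l\|+r^{-1}\|G_l\|_* ,
\end{align*}
where $G_l$ stands for the $l$-th harmonic of the whole source $G$. The norms of $V$ and of $(R,G)$ are the sums over $l$.

The weight $\mathsf w_l$ is subadditive. Since $d\le3$, $H^2$ is an algebra that embeds in $L^\infty$ and multiplies $H^1$. Consequently $\mathcal N$ is analytic on the unit ball and vanishes to second order at $0$, with bounds independent of $r$.

\begin{lemma}\label{Lharm}
For small $r$ and every $l\ne\pm1$, problem \eqref{L} with $\xi=lrk$ and $s=-il\omega$ has a unique solution $V_l$, where for $l=0$ we require $\la n\ra=0$. It satisfies $|V_l|_l\le C\cS_l$, with $C$ independent of $l$.
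\end{lemma}

\begin{proof}
The case $l=0$ is in Remark \ref{Rfields}. For $2\le|l|<l_0$, with $l_0$ fixed below, we apply Lemma \ref{Lred} with $\eta=ilr$ and $\hat c=\lambda c$. The matrix $\cA-il\rho\cD-c$ is invertible by \eqref{det}. So $\Lambda=0$ determines $\delta=O(\cS_l)$, and \eqref{relest} gives the bound.

For $|l|\ge l_0$ the vector $\xi$ need not be small, and we use the frequency instead. We omit the index $l$. Since $|s|$ is comparable to $|l|r^2$, we can choose $l_0$ so that the term $\lambda^2\cE^2$ in \eqref{en} is absorbed. This gives
$$|l|^{1/2}\cE+r^{-1}W\le C\cS .$$
It follows that $\|h\|_{H^1}+\|\nabla\Psi\|_{H^1}\le C\cS$. We also have $|s|\,\|R\|\le Cr\cS$.

We claim that $|s|\,\|h\|\le Cr\cS$. If $|s|\le1$, this follows from $|s|^{1/2}\cE\le Cr\cS$. If $|s|\ge1$, then $\|\nabla\Psi\|_{H^1}\le C(\cE+\|R\|)\le Cr\cS$. In that case the right-hand side of
\begin{equation}\label{heq}
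sn_j^\lambda h_j-D_j\div(n_j^\lambda\nabla h_j)=-sR_j+\div\big(D_jz_jn_j^\lambda\nabla\Psi-n_j^\lambda u-n_jv_j^\lambda-G_j\big)
\end{equation}
is $O(r\cS)$ in $L^2$. Since $\p_\nu h_j=0$ and $s$ is imaginary, testing with $\bar h_j$ and taking the imaginary part proves the claim.

Now $\div(n_j^\lambda\nabla\mu_j)$ and the force in the Stokes equation are $O(r\cS)$ in $L^2$. Local elliptic estimates give $\|\nabla\mu\|_{H^1}+\|u\|_{H^2}\le Cr\cS$. Then $h=\mu-z\Psi$ gives $\|h\|_{H^2}\le C\cS$.

For existence, eliminate $\Psi$ and $u$ from \eqref{heq}. If $\xi\in2\pi\ZZ^d$, subtract the mean in Poisson's equation; this is harmless, because \eqref{heq} forces $\la n\ra=0$. The result is a compact perturbation of a Neumann problem for $h$. The estimate gives uniqueness, and the Fredholm alternative gives existence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pwave}]
\underline{Step 1: the wave.}
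For $l=1$, formula \eqref{res} reads
$$\Lambda/\lambda=M\delta+O(\cS_1),\qquad M=\cA-i\rho\cD-c+O(r).$$
Choose a vector $\delta^\dagger$ outside the range of the rank one matrix $\cA-i\rho_*\cD-c_*$. For a small amplitude $a>0$ we impose
$$\Lambda/\lambda=\zeta\delta^\dagger,\qquad\delta\cdot\bar\delta^*=a .$$
This is a uniformly invertible linear system for $(\delta,\zeta)\in\mathbb C^2\times\mathbb C$. Let $V_1$ be the corresponding relaxed solution, and let $V_{-1}=\bar V_1$. By Cramer's rule
$$\zeta=a\det M/\Delta_0+O(\cS_1),$$
where the determinant $\Delta_0$ of the system is bounded and bounded away from zero.

Together with Lemma \ref{Lharm}, this gives a fixed point problem
$$V=aV^\sharp+\mathcal K\mathcal N(V).$$
Here $V^\sharp$ contains only the harmonics $\pm1$, and both $V^\sharp$ and the linear operator $\mathcal K$ are bounded uniformly in $r$. The contraction principle gives a solution $V=aV^\sharp+O(a^2)$. It is continuous in $(\rho,c)$, because each harmonic of $\mathcal K$ is continuous and the bound on $\mathcal K$ is uniform.

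This $V$ solves the nonlinear equations if $\zeta=0$. That condition has the form
$$\det(\cA-i\rho\cD-c)=O(a+r),$$
with a right-hand side continuous in $(\rho,c)$. By \eqref{det} and Brouwer's theorem it has a solution $(\rho,c)=(\rho_*,c_*)+O(a+r)$.

We have obtained a time-periodic strong solution in $F_L$, with $\lambda=r/\rho$ comparable to $1/L$ and with $h=O(a)$ in $L^\infty$. Its ion content is $\theta$. Indeed, the zeroth harmonic of $n$ has zero mean by construction, and the other harmonics have zero mean over the sample by conservation of mass.

\underline{Step 2: its mean flux.}
The mean flux is the flux of the Onsager state plus that of the zeroth harmonic. To compute the latter, put $\delta(\tau)=2\operatorname{Re}(\delta^*e^{i\tau})$. For each $\tau\in[0,2\pi]$ consider the equilibrium and the solution of \eqref{cell} with
\begin{equation}\label{family}
\text{ion content }\ \theta+a\delta(\tau)\qquad\text{and force }\ X-a\,y(\delta(\tau))\otimes k .
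\end{equation}
Let $\tilde V(\tau)$ be the difference between the corresponding fields $(\log n^0,-g,u)$ and their values at $a=0$.

Divide $\nabla\mu$, $u$, $P$ and $G$ in the wave by $\lambda$. By Step 1, $\delta=a\delta^*+O(a^2+ar)$. By \eqref{exp}, $y/\lambda=a\,y(\delta^*)+O(a^2+ar)$. Remark \ref{Rfields} now shows that on the unit cube the first harmonics of the wave and of $\tilde V$ agree up to $O(a^2+ar)$, in $H^2\times H^1\times H^2$. All harmonics other than $\pm1$ are $O(a^2)$ in total. Hence the zeroth harmonics of the nonlinear terms, evaluated on the wave and on $\tilde V$, agree up to $O(a^3+a^2r)$.

In these scaled variables, the periodic problem for the zeroth harmonic is an $O(r)$ perturbation of its limit at $\lambda=0$. In the limit problem $h_j+z_j\Psi$ is constant, and $(\nabla\mu,u)$ solves \eqref{cell} with sources, so it is uniquely solvable. The $\tau$-average of $\tilde V$ solves this limit problem with its own nonlinear terms as sources. To see this, average the equations of the family \eqref{family} and note that $\delta(\tau)$ and $y(\delta(\tau))$ have zero mean. The two zeroth harmonics therefore agree up to $O(a^3+a^2r)$. Using \eqref{law}, we obtain
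\begin{align*}
\frac{\mathcal J_L}\lambda&=\frac1{2\pi}\int_0^{2\pi}\cB\big(\theta+a\delta(\tau)\big)\big(X-a\,y(\delta(\tau))\otimes k\big)\,d\tau+O(a^3+r)\\
&=\cB X+\frac{a^2}{2\pi}\int_0^{2\pi}\cQ(\delta(\tau))\,d\tau+O(a^3+r).
\end{align*}

\underline{Step 3: the discrepancy.}
Let $\Sigma\neq0$ be the average of $\delta(\tau)\delta(\tau)^t$. Since $\rho_*\p_\tau\delta=T\delta$, we have $T\Sigma+\Sigma T^t=0$. Write $\Sigma=S\Omega$ with $S$ traceless. Because $\Omega T^t=-T\Omega$, the identity says that $S$ commutes with $T$. Hence $\Sigma=\gamma_0T\Omega$ with $\gamma_0\ne0$, and
$$\lambda^{-1}\mathcal J_L=\cB X+\gamma_0a^2Q+O(a^3+L^{-1}).$$
Since $Q\ne0$, we fix $a$ small and then take $L$ large. Property (b) holds with $\gamma=\frac12|\gamma_0|a^2|Q|$.
\end{proof}

\end{document}
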